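\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[$A_f$ without the fiber condition]{Thom's $A_f$ condition without the Whitney A fiber condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Thom's $A_f$ condition holds along the smooth, codimension two singular locus of a normal space if and only if the fiber of the relative conormal space satisfies the obvious dimension bound. This removes the infinitesimal Whitney A fiber condition and the submersion hypothesis from a criterion of Gaffney and Rangachev. We find the exact obstruction for non-normal spaces, and we characterize $A_f$ for normal families of isolated surface singularities by the constancy of the Milnor fibration. In every higher codimension we show that the fiber condition can be weakened but cannot be removed.
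\end{abstract}

\maketitle

\section{Introduction}

We identify germs with small representatives. Set $m:=n+k$, and let $(X,0)\subset(\C^m,0)$ be reduced of pure dimension $d+k$, where $d,k\ge1$. Let $(Y,0)\subset (X,0)$ be smooth of dimension $k$. A retraction onto $Y$ presents $X$ as a family with fibers $X_y$. Let $f$ be an analytic function that vanishes on $Y$ but on no component of $X$. Write $\tilde f$ for an extension of $f$ to $\C^m$, and $Z$ for $f^{-1}(0)$ with its reduced structure.

The {\it conormal space} $C(X)\subset X\times\PP^{m-1}$ consists of the tangent hyperplanes at smooth points of $X$ and their limits. The {\it relative conormal space} $C(X,f)$ is formed in the same way from the level sets of $f$, at the points where $f$ is a submersion. The $A_f$ condition holds at $y\in Y$ if every member of the fiber $C(X,f)_y$ contains $T_yY$. Thus $A_f$ at $0$ forces
\begin{equation}\label{D}
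\dim C(X,f)_0<n .
\end{equation}
This is the inequality that multiplicities control, so one wants to know when it implies $A_f$.

For isolated critical points on a smooth space, the implication underlies the theorem of L\^e and Saito \cite{LS}. That theorem was extended to complete intersections in \cite{GK,GM,Kl}, and to determinantal singularities with $f\in m_Y^2$ in \cite{GR2}, where $m_Y$ is the ideal of $Y$. On an arbitrary space, Massey \cite{Ma} characterizes $A_f$ by Whitney's condition A together with a condition on vanishing cycles. The closest result to ours is Thm.\ 4.4 of Gaffney and Rangachev \cite{GR}. They assume that $\Sing X=Y$, that the $X_y$ are equidimensional, and that $f$ is a submersion on $X-Y$. They deduce $A_f$ at $0$ from (\ref{D}) and the {\it infinitesimal Whitney A fiber condition}: limits of tangent hyperplanes to $X$ along curves on $X_0$ contain $T_0Y$.

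We determine for which $d$ the fiber condition is needed. Our main result, Thm.\ \ref{main}, says that {\it if $X$ is normal, $\Sing X=Y$ and $d=2$, then {\rm(\ref{D})} alone is equivalent to $A_f$}, both at $0$ and along $Y$. Nothing more is assumed about $f$ or the fibers, and $X$ need not be Cohen--Macaulay. For non-normal $X$ with $d\le2$, Thm.\ \ref{nonnormal} shows that the only obstruction is a linear condition at the smooth points of the normalization over $0$. Thm.\ \ref{fiberwise} is a L\^e--Saito theorem for normal families of isolated surface singularities. It gives a necessary and sufficient criterion in terms of the members of the family.

The restriction on $d$ is sharp. For every $d\ge3$ and $k\geq 1$, Ex.\ \ref{sharp} gives a normal determinantal $X$ which satisfies all the other hypotheses of \cite[Thm.\ 4.4]{GR} and for which $A_f$ fails. In these dimensions we weaken the fiber condition instead. By Thm.\ \ref{alld}, for a general retraction it suffices to test curves transverse to $\ker d\tilde f(0)$, and the singularities of the fibers need not be isolated.

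The proof of the main result is topological. By (\ref{D}), the monodromy of $f|X_0$ is the identity away from the Milnor fibers of the nearby functions $f|X_y$. On the other hand it twists positively about every boundary circle. Comparing these two facts, we find that $Z$ has a smooth normalization to which $Y$ lifts, and $A_f$ follows. The use of monodromy to exclude splitting goes back to A'Campo and L\^e; see \cite{GLN} for functions in the square of the maximal ideal of a singular space. For proper families of curves, an analogue of our structure result, Thm.\ \ref{structure}, is the extension theorem of de Jong and Oort \cite{dJO}.

\section{Conormal spaces and transverse projections}

The subspace $Y$ plays no role in this section or the next. We use the following theorem of Hironaka \cite{Hi} (see also \cite{HMS}).
\begin{itemize}
\item[(H)] If $W\subset Z$ is an irreducible analytic set, then for $x$ outside a proper analytic subset of $W$, every member of $C(X,f)_x$ contains $T_xW$.
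\end{itemize}
The first lemma is a well-known consequence \cite{HMS}.

\begin{lemma}\label{lagrangian}
Each irreducible component of $C(X,f)|Z$ is the conormal space $C(W)$ of its image $W$. If {\rm(\ref{D})} holds and $0\in W$, then $\dim W\ge k$.
\end{lemma}
\begin{proof}
The space $C(X,f)$ has pure dimension $m$, so the component has dimension $m-1$. By (H) it lies in $C(W)$, which is irreducible of that dimension. Finally, $m-1-\dim W\le\dim C(W)_0\le n-1$.
\end{proof}

Call a submersion $\rho\colon(\C^m,0)\to(\C^k,0)$ {\it transverse} at $x\in X$ if no member of $C(X,f)_x$ contains $\ker d\rho(x)$. Equivalently, $d\rho(x)$ is surjective on every limit at $x$ of tangent spaces to level sets of $f$. This is an open condition on $x$. The hyperplanes containing $\ker d\rho(0)$ form a $\PP^{k-1}$. So (\ref{D}) holds if and only if some $\rho$ is transverse at $0$, and then a general linear $\rho$ is. If $A_f$ holds at $0$, then every retraction onto $Y$ is transverse at $0$.

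The next lemma is a dimension count of the kind used in \cite{Kl}.

\begin{lemma}\label{extend}
Let $S\subset Z$ be an analytic set on which $\rho$ is finite. If $\rho$ is transverse at every point of $X-S$, then it is transverse at $0$.
\end{lemma}
\begin{proof}
We may assume $\rho$ is linear. Suppose $C(X,f)\cap(X\times\PP^{k-1})$ has a component $K$. Then $\dim K\ge m-n=k$, and the image $W$ of $K$ lies in $S$. At a general $x\in W$ we have $T_xW\cap\ker d\rho=0$, and by (H) the members of $K_x$ contain $T_xW\oplus\ker d\rho$. So $\dim K_x\le k-1-\dim W$. Hence $\dim K\le k-1$, a contradiction.
\end{proof}

Call $x\in Z$ {\it regular} if $X$ is smooth at $x$ and $f=w^e$ near $x$, where $e\ge1$ and $(\rho,w)$ is a submersion on $X$. Let $\nu\colon\bar X\to X$ be the normalization, and let $\bar Z$ be the reduced set $\nu^{-1}(Z)$. We keep the names $\rho$ and $f$ for their pullbacks to $\bar X$.

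\begin{lemma}\label{generic}
Suppose $d\le2$, $X-Z$ is smooth, and $\rho$ is transverse at $0$. Then $(\rho,f)$ is a submersion on $\bar X-\bar Z$. If $d=1$, the points of $\nu^{-1}(0)$ are regular. If $d=2$, the points of $\bar Z\cap\rho^{-1}(0)-\nu^{-1}(0)$ are regular.
\end{lemma}
\begin{proof}
Near $0$ the function $f$ has no critical points on $X-Z$, so the first claim follows from transversality.

Let $W$ be a component of $Z\cap\rho^{-1}(0)$ of positive dimension, and let $x\in W$ be general. Let $T$ be a limit at $x$ of tangent spaces to level sets. Then $T\cap\ker d\rho$ has dimension $d-1$, and it contains $T_xW$ by (H). So $d=2$, the set $W$ is a curve, and $T\cap\ker d\rho=T_xW$. After shrinking, every $x\in W-0$ is general. Choose an affine function $\ell$ vanishing at $x$ with $d\ell|T_xW\ne0$. Then $d(\rho,\ell)$ is an isomorphism on every such $T$. Hence, at a point of $\bar X$ over $x$, the map $(\rho,\ell,f)$ to $\C^{k+2}$ is finite and unramified off the hyperplane $f=0$. A normal germ with such a map is the cyclic cover $w^e=f$, so the point is regular.

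If $d=1$ there is no such $W$, and the same reasoning applies to the finite map $(\rho,f)$ at the points over $0$.
\end{proof}

\section{Monodromy in families of curves}

We start with Dehn twists. Let $F$ be a compact oriented surface, each component of which has nonempty boundary. Let $\Mod(F)$ be its mapping class group relative to $\partial F$. Arcs are embedded and have their ends on $\partial F$. A simple closed curve, or an arc, is {\it essential} if it does not bound, or cut off, a disc. An essential curve may be parallel to the boundary. Write $t_c$ for the right-handed Dehn twist about $c$. A {\it positive multitwist} is a product of nonnegative powers of such twists about disjoint essential curves. It determines the isotopy classes of its curves and their exponents \cite[Ch.\ 3]{FM}. We use two known facts.

\begin{itemize}
\item[(A)] If $t_{c_1}\cdots t_{c_r}$ fixes an arc up to isotopy relative to its ends, then each $c_i$ can be isotoped off the arc \cite[Prop.\ 3]{BMV}. In particular, if the arc is essential, no $c_i$ is parallel to a boundary circle on which the arc ends.
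\item[(B)] Let $g$ be a function on an isolated surface singularity which is a submersion off the origin, with Milnor fiber $F$ and monodromy $h\in\Mod(F)$. Then some $h^N$, $N>0$, is a product of right-handed twists about disjoint curves, and these include a parallel of every boundary circle \cite{Pi}.
\end{itemize}
To see (B), take an embedded resolution and a sufficiently divisible $N$. Then $h^N$ is the identity away from the crossings $g=u^av^b$, and it twists $N/\mathrm{lcm}(a,b)$ times in each annulus at such a crossing. The crossings on the strict transform of $g^{-1}(0)$ give the boundary twists.

\begin{lemma}\label{rigid}
Let $T,T'$ be positive multitwists with $T'=T\,t_{c_1}\cdots t_{c_r}$, where the $c_i$ are essential. If $T$ and $T'$ are conjugate by an orientation-preserving diffeomorphism of $F$, then $r=0$.
\end{lemma}
\begin{proof}
The total exponents of $T$ and $T'$ on the annulus components of $F$ agree, so no $c_i$ lies in such a component. Discard the discs and annuli, and argue by induction on $-\chi(F)$, starting from $F=\emptyset$.

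For a boundary circle $\delta$, let $e_\delta$ and $e'_\delta$ be the exponents of $t_\delta$ in $T$ and $T'$. Suppose $e'_\delta<e_\delta$, and cancel the central element $t_\delta^{e'_\delta}$. The remaining curves of $T'$ cut out a piece of negative Euler characteristic around $\delta$, so they miss an essential arc with both ends on $\delta$. This contradicts (A). Thus $e'_\delta\ge e_\delta$ for all $\delta$. The sums over $\delta$ agree, so equality holds. Cancelling, we may assume that $T$ and $T'$ contain no boundary twists. They are still conjugate.

Give $F$ a hyperbolic metric with geodesic boundary and make all curves geodesic. Remove the curves of $T$, and let $Q$ be the union of the remaining components that meet $\partial F$. Define $Q'$ likewise from $T'$. Suitable geodesic arcs in $Q'$ cut it into discs and collars of its ends, and $T'$ fixes these arcs. By (A), the curves of $T$ and the $c_i$ therefore miss $Q'$. Hence $Q'\subset Q$.

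The conjugacy makes $Q$ and $Q'$ diffeomorphic. They have the same area, so $Q-Q'$ is a union of curves of $T'$. They have the same number of ends, so $Q=Q'$.

Let $F_1$ be a closed regular neighborhood of $F-Q$. It contains all our curves, and after an isotopy the conjugating diffeomorphism preserves it. Every component of $F-F_1$ has negative Euler characteristic, so $\Mod(F_1)\to\Mod(F)$ is injective \cite[Cor.\ 4.2]{PR}. Thus the hypotheses hold on $F_1$. As $F_1$ has no disc components and $-\chi(F_1)<-\chi(F)$, we get $r=0$.
\end{proof}

By a {\it family of curves} we mean a germ $\varphi\colon(W,0)\to(\C^s,0)$, with $W$ normal of dimension $s+1$, such that $W$ is smooth and $\varphi$ is a submersion at each point of $\varphi^{-1}(0)-0$. We do not assume flatness. Choose a function $\ell$ with $(\varphi,\ell)$ finite. We use a connected representative which is finite over $V\times\{|\ell|\le\epsilon\}$ and unramified over $V\times\{\epsilon/2\le|\ell|\le\epsilon\}$. Here $\epsilon$ is small and $V$ is a much smaller polydisc. The boundaries of the fibers form a trivial bundle over $V$, and every irreducible component of every fiber meets the boundary.

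The critical locus of $\varphi$, in which we include $\Sing W$, is finite over $V$. Its image $\Delta$ is a proper analytic subset, by normality and Sard's theorem. Over $V-\Delta$ we have a bundle whose fiber is the {\it Milnor fiber} $F$. The total space of this bundle is connected, and the monodromy preserves every boundary circle, hence every component of $F$. So {\it $F$ is connected}.

The germ of $\varphi$ at any point $p$ is again a family of curves, with Milnor fiber $F_p$. For $v\in V$, a smooth fiber near $\varphi^{-1}(v)$ is the union of the $F_p$, for $p$ critical in $\varphi^{-1}(v)$, and of a copy of $\varphi^{-1}(v)$ with small neighborhoods of these points removed. We call the components of the latter part the {\it outer pieces}. Each of them meets $\partial F$.

The next lemma is a form of the simultaneous normalization theorem (cf.\ \cite{CL}). We give a proof that does not need flatness.

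\begin{lemma}\label{disc}
If the Milnor fiber of a family of curves is a disc, then $W$ is smooth and $\varphi$ is a submersion.
\end{lemma}
\begin{proof}
The boundary of $F$ is connected. So the part of $W$ where $|\ell|>\epsilon/2$ is $V\times\{r'<|\zeta|\le r\}$, with $\ell$ a power of $\zeta$. Glue on $V\times\{r'<|\zeta|\le\infty\}$. We get a normal space $\hat W$, proper over $V$, with irreducible fibers.

Over $V-\Delta$ this is a smooth family of rational curves, hence a holomorphic $\PP^1$-bundle. Each of these fibers has a unique coordinate $u$ with $u=\zeta+O(1/\zeta)$ at $\zeta=\infty$, and $u$ depends holomorphically on the fiber. By Koebe's theorem, for $R\ge r$ we have $|u|\le2R$ outside the region $|\zeta|>R$. By the maximum principle, $|u-\zeta|\le3r$ where $|\zeta|\ge r$.

Since $\hat W$ is normal, $u$ extends to a map $\hat W\to\PP^1$, which is nonconstant on every fiber. Then $(\varphi,u)\colon\hat W\to V\times\PP^1$ is finite and bimeromorphic, so it is an isomorphism.
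\end{proof}

\begin{theorem}\label{structure}
Let $(X,0)$ be normal of dimension $k+2$, and consider a germ $(\rho,f)\colon(X,0)\to(\C^k\times\C,0)$. Assume that
\begin{itemize}
\item[\rm(a)] $X-Z$ is smooth and $(\rho,f)$ is a submersion on it;
\item[\rm(b)] every point of $Z\cap\rho^{-1}(0)-0$ is regular, and $0$ is not.
\end{itemize}
Then $\rho$ maps the set $S$ of non-regular points of $Z$ isomorphically onto $(\C^k,0)$. Each component of $Z$ has a smooth normalization, to which $S$ lifts. Moreover, $A_f$ holds along $S$.
\end{theorem}
\begin{proof}
{\it Step 1. Suppose $f$ has order one along each component of $Z$.} Then $(\rho,f)$ is a family of curves with critical locus $S$. Represent it over $V\times D$, where $V\subset\C^k$ and $D\subset\C$. It is a bundle over $V\times(D-0)$. So for each $y\in V$ the monodromy around $y\times(D-0)$ is the monodromy $h$ of the germ $f|\rho^{-1}(0)$, to which (B) applies.

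Fix $y$, and decompose the fiber $F$ over $(y,t)$, for small $t\neq0$, into the $F_p$ with $p\in S\cap\rho^{-1}(y)$ and the outer pieces. We can take $h$ to be the identity on the outer pieces. The surfaces $F$ and $F_p$ are connected, and by Lemma \ref{disc} none is a disc.

Let $P$ be an outer piece, and let $a$ be an arc in $P$ with ends on $\partial F$. Every power of $h$ fixes $a$. By (A) and (B), $a$ cuts off a disc in $F$. If this disc met some $F_p$, it would contain it. As $F_p$ is not a disc, one of its boundary circles would then separate an outer piece from $\partial F$, which is impossible. So the disc lies in $P$.

Since this holds for every $a$, the piece $P$ has genus zero, one boundary circle on $\partial F$, and at most one other boundary circle. It is not a disc, for then it would be all of $F$. So every outer piece is a collar of a circle of $\partial F$. Because $F$ is connected, there is exactly one point $p$, and
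\begin{equation}\label{collar}
F=F_p\cup\text{collars, with $h$ the identity on the collars.}
\end{equation}
Thus $S\to V$ is finite and bijective, hence an isomorphism.

Let $M$ be the normalization of a component of $Z$. By (b), $\rho\colon M\to\C^k$ is a family of curves. Its general fiber is smooth and connected, so it is the normalization of one component of $Z\cap\rho^{-1}(y)$. By (\ref{collar}) it is a disc with exactly one point over $S$. By Lemma \ref{disc}, $M$ is smooth and $\rho$ is a submersion on it. The preimage of $S$ in $M$ has a unique component of dimension $k$. This component is finite of degree one over $S$, so it is a lift of $S$, and it is the only lift.

\smallskip
{\it Step 2. The general case.} Let $N$ be divisible by the orders of $f$ along the components of $Z$. Let $(X',0')$ be the germ, at a point over $0$, of the normalization of $\{w^N=f\}\subset X\times\C$. Then $X=X'/G$, where the cyclic group $G$ preserves $\rho$ and acts on $w$ by a faithful character. The map $(\rho,w)$ is a submersion on a manifold off $Z':=\{w=0\}$, and also over the regular points of $Z$.

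If $0'$ is not regular for $(\rho,w)$, let $S'$ be the section given by Step 1. If $0'$ is regular, choose coordinates $(\rho,w,v)$ with $v$ an eigenfunction of $G$, and let $S':=\{w=v=0\}$. In both cases $G$ fixes $S'$ pointwise, so the image $S''\subset X$ of $S'$ is a section of $\rho$.

Let $M'$ be the normalization of a component of $Z'$, and let $G'\subset G$ be the stabilizer of that component. The unique lift of $S'$ to $M'$ is $G'$-invariant. So $M'$ has coordinates $(\rho,u)$, where $u$ is an eigenfunction of $G'$ defining the lift. The corresponding component of $Z$ has normalization $M'/G'$. This is smooth, with coordinates $(\rho,u^b)$ for some $b$, and $S''$ lifts to it.

The stabilizer of a point $x$ of $M'$ with $u(x)\neq0$ fixes $u$. So the stabilizer in $G$ of a point of $Z'-S'$ fixes $Z'$ pointwise near that point. In suitable coordinates it acts on $w$ alone, and the image of the point in $X$ is regular. Hence $S\subset S''$.

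If $0'$ is not regular, then no point of $S'$ is, so $S=S''$. If $0'$ is regular, then $(X,f)$ is a product along $S''$ with projection $\rho$. Since $0\in S$, again $S=S''$.

\smallskip
{\it Step 3. Thom's condition.} Embed $X$ so that $\rho$ extends to a submersion. It is transverse at the points of $X-Z$ and at the regular points, over which $C(X,f)$ coincides with $C(Z)$. So (\ref{D}) holds by Lemma \ref{extend}. By Lemma \ref{lagrangian}, every member of $C(X,f)_0$ lies in $C(S)_0$ or in $C(Z_i)_0$ for a component $Z_i$ of $Z$.

Let $\mu\colon (M,q)\to (Z_i,0)$ be the normalization. As $M$ is smooth, each member of $C(Z_i)_0$ contains the image of $d\mu(q)$, by continuity. That image contains $T_0S$, because $S$ lifts to $M$. Thus $A_f$ holds at $0$. The hypotheses of the theorem hold at every point of $S$, so $A_f$ does too.
\end{proof}

\section{Criteria for $A_f$ and the main result}

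We return to the setup of the introduction, and begin with the criterion valid for every $d$. Let $T_X^*\subset X\times\C^{m*}$ be the cone over $C(X)$. As in \cite{GR}, let $S(f)$ be the set of $x$ with $(x,d\tilde f(x))\in T^*_X$. If $X-Y$ is smooth and $f$ is a submersion on it, then $S(f)\subset Y$.

Fix a retraction $\rho$ onto $Y$. A {\it test curve} is a curve germ $(x(t),H(t))$ in $C(X)$ with $x(0)=0$ and $x(t)\in X_0-0$ for $t\ne0$. The first assertion below follows the argument of \cite{GR}; the second is the new point.

\begin{theorem}\label{alld}
Suppose $S(f)\subset Y$ and {\rm(\ref{D})} holds. Then $A_f$ holds at $0$ if and only if $H(0)\supset T_0Y$ for every test curve. If $\rho$ is transverse at $0$, as a general retraction is, then it suffices to use the test curves for which the tangent line to $x(t)$ at $0$ is not in $\ker d\tilde f(0)$.
\end{theorem}

In particular, for transverse $\rho$ no test is needed if $d\tilde f(0)$ vanishes on the tangent cone of $X_0$.

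\begin{proof}
Necessity is clear, since $C(X)\subset C(X,f)$. Set $\alpha:=d\tilde f(0)$. Let $E\subset X\times\PP^{m-1}$ be the exceptional divisor of the blowup of $T^*_X$ along the graph of $d\tilde f$. It has pure dimension $m-1$, lies over $S(f)$, and is contained in $C(X,f)$. By Lemma \ref{lagrangian}, $E_0\subset C(Y)_0$. By \cite[Thm.\ 2.2]{GR}, $C(X,f)_0$ is the union of $E_0$ and, if $\alpha\neq0$, the join of $[\alpha]$ and $C(X)_0$.

Suppose $A_f$ fails. Since $\alpha$ vanishes on $T_0Y$, some component $V$ of the cone $(T_X^*)_0$ does not annihilate $T_0Y$. Let $\xi\in V$ be general. If $V+\C\alpha\subset V$, then the points $(0,\alpha+t\xi)$ of $T^*_X$ show that $[\xi]\in E_0$, which is false. So $V+\C\alpha$ has dimension $\dim V+1$, and (\ref{D}) gives $\dim\PP V\le n-2$. Every component of $C(X)|X_0$ has dimension at least $m-1-k=n-1$. Hence $[\xi]=H(0)$ for a test curve.

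Now let $\rho$ be transverse, and let $R$ be the span of the components of $d\rho(0)$. The closure of the cone $V+\C\alpha$ meets $R$ only in $0$. Its projection to $\C^{m*}/R$ is therefore finite, and generically an immersion. So the sum $T_\xi V+\C\alpha+R$ is direct. Thus $(d\rho(0),\alpha)$ maps the annihilator $L\subset\C^m$ of $T_\xi V$ onto $\C^{k+1}$. Choose $v\in L$ with $d\rho(0)v=0$ and $\alpha(v)=1$.

Let $B$ be the closure of $\{(x,[x],H):(x,H)\in C(X),\ x\ne0\}$, and let $B_0$ be its fiber over $0$. By \cite[Thm.\ 2.1.1]{LT}, $B_0$ is a union of conormal varieties of projective varieties. By biduality, over a neighborhood of $[\xi]$ it is the conormal variety of $\PP V$, whose fiber at $[\xi]$ is $\PP L$.

The $k$ functions $\rho_j(x)/\alpha(x)$ are holomorphic on $B$ near $(0,[v],[\xi])$. They vanish at that point and have independent differentials on $B_0$. So their zero set has dimension at least $\dim B-k$, and meets $B_0$ in dimension $\dim B-k-1$. A curve through the point in this zero set, not contained in $B_0$, is a test curve tangent to $v$ with $H(0)=[\xi]$.
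\end{proof}

Here is our main result. Its hypotheses hold for every $f$ as soon as $X$ is normal, $d=2$ and $\Sing X=Y$.

\begin{theorem}\label{main}
Suppose $X$ is normal and $d=2$. Assume $\Sing X\subset Z$ and $Y\subset\Sing X\cup\Sing Z$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\dim C(X,f)_0<n$;
\item[\rm(ii)] $A_f$ holds at $0$;
\item[\rm(iii)] $A_f$ holds at every point of $Y$ near $0$.
\end{itemize}
When they hold, $X-Y$ and $Z-Y$ are smooth, and each component of $Z$ has a smooth normalization to which $Y$ lifts.
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and choose a transverse $\rho$. No point of $Y$ is regular. By Lemma \ref{generic}, Thm.\ \ref{structure} applies. The smooth $k$-dimensional germ $S$ contains $Y$, so $S=Y$, and all the assertions follow.
\end{proof}

Next we drop normality. Call $p\in\nu^{-1}(0)$ {\it plain} if both $\bar X$ and $\bar Z$ are smooth at $p$.

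\begin{theorem}\label{nonnormal}
Suppose $d\le2$, and $X-Y$ and $Z-Y$ are smooth. Then $A_f$ holds at $0$ if and only if $\dim C(X,f)_0<n$ and $T_0Y\subset d\nu(T_p\bar Z)$ for every plain point $p$.
\end{theorem}
\begin{proof}
We may assume (\ref{D}) and choose a transverse $\rho$. Let $p\in\nu^{-1}(0)$. Denote by $C_p$ the set of limits of tangent hyperplanes to level sets along sequences whose lifts to $\bar X$ tend to $p$. Then $C(X,f)_0$ is the union of the $C_p$.

Suppose $p$ is not regular. By Lemma \ref{generic}, $d=2$ and Thm.\ \ref{structure} applies to $(\bar X,p)$, giving a section $S\subset\bar Z$ of $\rho$. The point $p$ is not plain, for otherwise this section would make $\rho|\bar Z$ a submersion and $p$ regular. The points of $Z-Y$ are regular by transversality, so $\nu(S)\subset Y$. As $\rho|S$ is an isomorphism, $d\nu(T_pS)=T_0Y$. Pull back the covectors defining our hyperplanes to $\bar X$. Since $A_f$ holds along $S$, every member of $C_p$ contains $T_0Y$.

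Suppose $p$ is regular, hence plain, and write $f=w^e$ near $p$. It remains to show that $C_p$ consists of all hyperplanes containing $d\nu(T_p\bar Z)$. Near $p$ set
$$K:=\{(x,\xi)\in\bar X\times\C^{m*}:\ \xi\circ d\nu(x)\text{ vanishes on }\ker dw(x)\}.$$
It is defined by $d+k-1$ equations, so its components have dimension at least $m+1$. Since $(\rho,w)$ is a submersion, $d\nu$ has rank at least $k$ on $\ker dw$. So the part of $K$ over $\nu^{-1}(Y)$ has dimension at most $k+(m-k)=m$, and is nowhere dense. Off $\nu^{-1}(Y)$, the set $K$ is the bundle of conormal vectors to the level sets. Therefore $C_p$ is the projectivized fiber of $K$ over $p$, as required.
\end{proof}

We now give a criterion in terms of the fibers. Let $\rho$ be a retraction onto $Y$. When $f|X_y$ has an isolated critical point at $y$, write $F_y$ for its Milnor fiber there and $h_y\in\Mod(F_y)$ for its monodromy. The {\it type} of $(F_y,h_y)$ is its class up to orientation-preserving diffeomorphism.

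\begin{theorem}\label{fiberwise}
Suppose $X$ is normal, $d=2$, $X-Y$ is smooth, and $(\rho,f)$ is a submersion at each point of $X_0-0$. Then the following are equivalent near $0$:
\begin{itemize}
\item[\rm(i)] the type of $(F_y,h_y)$ is independent of $y$;
\item[\rm(ii)] $(\rho,f)$ is a submersion on $X-Y$;
\item[\rm(iii)] $f$ is a submersion on $X-Y$, and $A_f$ holds along $Y$.
\end{itemize}
\end{theorem}
\begin{proof}
Under (iii) the retraction is transverse, which gives (ii). Assume (ii). If $0$ is regular, then (i) and (iii) are clear. Otherwise Thm.\ \ref{structure} applies with $S=Y$. It gives (iii), and (\ref{collar}) gives (i).

Assume (i). The map $(\rho,f)$ is a family of curves whose critical locus is finite over $Y$. On $X-Y$ this locus is defined by the maximal minors of a $(k+1)\times(k+2)$ matrix, so it has dimension at least $k$ at each of its points. Suppose (ii) fails. Then, by Sard's theorem, there is a small $y$ such that $\rho$ is a submersion along $X_y-y$ and $f|X_y$ has critical points $q\ne y$.

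The surface $F_y$ embeds in the connected Milnor fiber $F=F_0$. Every component of its complement meets both $\partial F$ and $\partial F_y$, so has Euler characteristic at most $0$. As $\chi(F_y)=\chi(F)$, these components are collars. Thus we can identify $F_y$ with $F$.

At each $q$ we have a plane curve singularity. Its monodromy is a nonempty product of right-handed twists about vanishing cycles, which form a basis of the first homology of its Milnor fiber. That group injects into $H_1(F)$, because every component of the complement meets $\partial F$. So the vanishing cycles are essential in $F$.

The monodromy around all the critical values of $f|X_y$ is $h_0$. Hence $h_0=h_y\tau$, where $\tau$ is a nonempty product of right-handed twists about essential curves. It follows that $h_0^N=h_y^N\tau'$, where $\tau'$ is a product of $N$ conjugates of $\tau$. For suitable $N$, both $h_0^N$ and $h_y^N$ are positive multitwists by (B), and they are conjugate by (i). This contradicts Lemma \ref{rigid}.
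\end{proof}

We do not know whether (i) implies (iii) for $d\ge3$. The last two examples show that Thm.\ \ref{main} itself fails for every $d\ge3$, and that it fails without normality. The first is a modification of the cone over $\PP^1\times\PP^{d-1}$, whose conormal fiber is known to be small (see the discussion of deficient conormal singularities in \cite{Ra}). In both examples $k=1$; for larger $k$ take the product with $\C^{k-1}$.

\begin{example}\label{sharp}
Let $d\ge3$. On $\C^{2d}$ take coordinates $a_1,\dots,a_d,b_1,\dots,b_{d-1},u$, and set $q:=a_2^2+\dots+a_{d-1}^2+u^2$. Let $X$ be defined by the maximal minors of
$$\begin{pmatrix}a_1&\cdots&a_{d-1}&a_d\\ b_1&\cdots&b_{d-1}&q\end{pmatrix}.$$
Let $Y$ be the $a_1$-axis, and set $f:=u$ and $\rho:=a_1+b_2$.

The matrix vanishes only at $0$, so $X-0$ is covered by two charts. Where the second row is $t$ times the first, $X-0$ is open in the product of the $a_1$-axis and the nondegenerate quadric cone $ta_d=q$. Where the first row is $s$ times the second, $X-0$ is smooth with coordinates $s,b_1,\dots,b_{d-1},u$. Hence $X$ has the expected dimension $d+1$, and $\Sing X=Y$. In particular $X$ is Cohen--Macaulay and normal.

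In the first chart $\rho=a_1+ta_2$, and $u$ has no critical point on the quadric cone away from its vertex. In the second chart $\rho=sb_1+b_2$. So $(\rho,f)$ is a submersion on $X-Y$, and the $X_y$ have pure dimension $d$. By Lemma \ref{extend}, (\ref{D}) holds.

On the other hand, $a_1=sb_1$ has zero differential on $X$ along the punctured $b_2$-axis, where $s=b_1=0$. So the hyperplane $a_1=0$ lies in $C(X)_0\subset C(X,f)_0$. It does not contain $Y$, and $A_f$ fails at $0$.
\end{example}

\begin{example}
Let $X\subset\C^5$ be the image of
$$\nu(y,u,w)=\bigl(y,\ w,\ u^2-y,\ u(u^2-y),\ uw\bigr).$$
Let $Y$ be the first axis, and let $\rho$ and $f$ be the first two coordinates. The map $\nu$ is an isomorphism over $X-Y$ and is generically two-to-one over $Y$. So $X$ is irreducible, $d=2$ and $\Sing X=Y$. Again $(\rho,f)$ is a submersion on $X-Y$, so (\ref{D}) holds. But the origin of $\C^3$ is plain, and $d\nu(T_0\bar Z)$ is spanned by $(1,0,-1,0,0)$. By Thm.\ \ref{nonnormal}, $A_f$ fails at $0$.
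\end{example}

\end{document}
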